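\documentclass{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\Av}{\operatorname{Av}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Sep}{\mathsf{Sep}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\uni}{\mathbf{1}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\NE}{\mathrm{NE}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{A short proof of the characterisation of\\ unsplittable classes of separable permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

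\begin{abstract}
Albert and Jel\'inek proved that the unsplittable proper subclasses of the separable permutations are the iterated inflations of the two monotone classes and the four symmetries of $\Av(213)$. We give a short, self-contained proof. Its starting point is that an unsplittable class containing a permutation of size two must be closed under sums or under skew sums.
\end{abstract}

\section{Introduction}

One way to understand a permutation class is to colour the points of each of its members red and blue, so that each colour is confined to a smaller class. Classes that admit no such colouring are called \emph{unsplittable}. Their systematic study was begun by Jel\'inek and Valtr~\cite{JV}, and they have since been related to amalgamation by Jel\'inek and Opler~\cite{JO} and to composition by Zhang~\cite{Zhang}. Within the class $\Sep$ of separable permutations they are completely understood. Albert and Jel\'inek~\cite[Theorem 28]{AJ} showed that a proper subclass of $\Sep$ is unsplittable exactly when it is \emph{representable}, that is, built by repeated inflation from six basic classes.

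The proof in~\cite{AJ}, which is the only one we know of, has three stages. It reduces to obstructions of a special shape, called slim, using a theorem that turns splittings of $\Av(\pi)$ into splittings of $\Av(1\oplus\pi)$~\cite[Theorem 3.15]{JV}. It determines the inclusions among representable classes, in order to choose a minimal one above a given class. Finally, by a double induction, it splits each subclass of a representable class that is defined by one further slim obstruction.

The proof given here needs none of these stages, because it factors the unsplittable class itself. Cutting permutations at their extreme points shows that the class is sum-closed or skew-closed (Lemma~\ref{lem-dichotomy}). Two applications of this fact identify the outermost factor of the representation. The class that remains when this factor is removed is again unsplittable, and it omits a shorter separable permutation, so induction applies. Neither direction of the proof relies on an outside result, and in particular neither uses well-quasi-ordering.

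Several elementary ingredients come from the earlier papers. Lemma~\ref{lem-glue} and its colouring are a special case of~\cite[Lemma 1.5]{JV}. Cuts at extreme points are used in~\cite[Lemmas 25 and 27]{AJ} to split particular classes. Our descriptions of the inner class of an inflation appear in~\cite[Lemmas 15 and 16]{AJ} for classes already known to be representable. What is added here is Lemma~\ref{lem-dichotomy}, and its use with Lemma~\ref{lem-least} to factor a class about which only unsplittability is known.

\section{Terminology and basic observations}

We view a permutation as a set of points in the plane, and write $|\pi|$ for the size of $\pi$. A permutation $\sigma$ is a \emph{pattern} of $\pi$ if some points of $\pi$ are ordered, both by position and by value, as the points of $\sigma$ are. A \emph{class} is a set of permutations that contains the empty permutation $\varepsilon$ and is closed under taking patterns. The class $\{\varepsilon\}$ is called \emph{trivial}; it is tacitly excluded from the characterisation in~\cite{AJ}, and we exclude it explicitly. For non-empty $\sigma$, the class $\Av(\sigma)$ consists of the permutations of which $\sigma$ is not a pattern. We put
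\[
\uni=\{\varepsilon,1\},\qquad \I=\Av(21),\qquad \D=\Av(12),\qquad \F=\Av(213).
\]

The \emph{sum} $\alpha\oplus\beta$ consists of a copy of $\alpha$ with a copy of $\beta$ to its north-east. In the \emph{skew sum} $\alpha\ominus\beta$, the copy of $\beta$ lies to the south-east instead. A class is \emph{sum-closed} if it is closed under $\oplus$, and a non-empty permutation is \emph{sum-indecomposable} if it is not a sum of two non-empty permutations. The terms \emph{skew-closed} and \emph{skew-indecomposable} refer in the same way to $\ominus$. A sum of two non-empty permutations is skew-indecomposable, since its first point is lower than its last.

For classes $\A$ and $\X$, the \emph{inflation} $\A[\X]$ is the class of permutations obtained from a member of $\A$ by replacing each point with a non-empty member of $\X$, drawn in a small box around that point. Allowing empty boxes gives the same class, since $\A$ is closed under taking patterns.

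\subsection{Separable permutations}

The class $\Sep$ of \emph{separable} permutations is the closure of $\uni$ under $\oplus$ and $\ominus$. So a separable permutation of size at least two is a sum or a skew sum of two shorter separable permutations. Inflations of $\D$ and $\F$ have similar recursive descriptions.

\begin{observation}\label{obs-gen}
Let $\X$ be a class.
\begin{enumerate}
\item[(a)] $\D[\X]$ is the closure of $\X$ under $\ominus$. Its skew-indecomposable members belong to $\X$.
\item[(b)] $\F[\X]$ is the closure of $\{\varepsilon\}$ under $\ominus$ and the maps $\pi\mapsto\xi\oplus\pi$ for $\xi\in\X$. Its skew-indecomposable members have the form $\xi\oplus\pi$, with $\xi\in\X$ non-empty and $\pi\in\F[\X]$.
\end{enumerate}
\end{observation}

\begin{proof}
Part (a) is immediate from the definition. The class $\F$ is closed under $\ominus$ and $\pi\mapsto1\oplus\pi$, so $\F[\X]$ is closed under the operations in (b). In a non-empty member of $\F$, the points above the first point precede those below it, so the permutation has the form $(1\oplus\sigma)\ominus\tau$ with $\sigma,\tau\in\F$. Hence a non-empty member of $\F[\X]$ has the form $(\xi\oplus\pi)\ominus\pi'$, with $\xi\in\X$ non-empty and $\pi,\pi'\in\F[\X]$. This gives the second claim in (b) directly, and the first by induction on size.
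\end{proof}

\subsection{Merges and splittings}

The \emph{merge} $\X\odot\Y$ is the class of permutations that have a red-blue colouring whose red points form a member of $\X$ and whose blue points form a member of $\Y$. This operation is associative. A class $\C$ is \emph{unsplittable} if there are no proper subclasses $\X$ and $\Y$ of $\C$ with $\C\subseteq\X\odot\Y$. We write $\pi\to(\alpha,\beta)$ if every red-blue colouring of $\pi$ has a red copy of $\alpha$ or a blue copy of $\beta$. The following reformulations are standard~\cite{JV,AJ}, and will be used without comment.

\begin{observation}\label{obs-equiv}
For a class $\C$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\C$ is unsplittable;
\item[(b)] whenever $\C\subseteq\X_1\odot\dots\odot\X_k$, we have $\C\subseteq\X_i$ for some $i$;
\item[(c)] for all $\alpha,\beta\in\C$ there is $\pi\in\C$ with $\pi\to(\alpha,\beta)$.
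\end{enumerate}
\end{observation}

\begin{proof}
If $\C\subseteq\X\odot\Y$, then $\C\subseteq(\C\cap\X)\odot(\C\cap\Y)$. So (a) implies (b) for $k=2$, and then for all $k$ by associativity. Condition (c) is trivial if $\alpha$ or $\beta$ is empty, and otherwise says that $\C\not\subseteq\Av(\alpha)\odot\Av(\beta)$, which follows from (b). Finally, given proper subclasses $\X$ and $\Y$, applying (c) to $\alpha\in\C\setminus\X$ and $\beta\in\C\setminus\Y$ gives a member of $\C$ outside $\X\odot\Y$.
\end{proof}

\section{Representable classes}

A class is \emph{representable} if it can be obtained from $\uni$ by zero or more steps $\X\mapsto\A[\X]$, where at each step $\A$ is one of
\[
\I,\quad \D,\quad \Av(132),\quad \Av(213),\quad \Av(231),\quad \Av(312).
\]
These six classes are the images of $\D$ and $\F$ under the eight symmetries of the square. The symmetries commute with inflation and merge, so they preserve both representability and unsplittability. They also preserve $\Sep$.

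Since $\uni$ is unsplittable, the next lemma and its symmetries show that all representable classes are unsplittable. The lemma is a consequence of~\cite[Proposition 2.7]{JV} and~\cite[Lemma 6]{AJ}, but a single induction proves it directly. The step for skew sums is as in~\cite[Lemma 2.4]{JV}.

\begin{lemma}\label{lem-up}
If $\X$ is unsplittable, then $\D[\X]$ and $\F[\X]$ are unsplittable.
\end{lemma}

\begin{proof}
Let $\C$ be either class, and let $\alpha,\beta\in\C$. We find $\pi\in\C$ with $\pi\to(\alpha,\beta)$ by induction on $|\alpha|+|\beta|$. If $\alpha$ or $\beta$ is empty, take $\pi=\varepsilon$. If $\alpha=\alpha_1\ominus\alpha_2$ with both parts non-empty, choose $\pi_i\in\C$ with $\pi_i\to(\alpha_i,\beta)$ and take $\pi=\pi_1\ominus\pi_2$. The same works for $\beta$, so assume that $\alpha$ and $\beta$ are both skew-indecomposable.

If $\C=\D[\X]$, then $\alpha,\beta\in\X$, and a suitable $\pi$ exists in $\X$. If $\C=\F[\X]$, then $\alpha=\xi\oplus\alpha'$ and $\beta=\eta\oplus\beta'$, with $\xi,\eta\in\X$ non-empty and $\alpha',\beta'\in\C$. Choose $\zeta\in\X$ and, by induction, $\pi_1,\pi_2\in\C$ such that
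\[
\zeta\to(\xi,\eta),\qquad \pi_1\to(\alpha',\beta),\qquad \pi_2\to(\alpha,\beta').
\]
Let $\pi=\zeta\oplus(\pi_1\ominus\pi_2)$, which is in $\C$. In a colouring of $\pi$ with no red $\alpha$ and no blue $\beta$, there is a red $\alpha'$ in $\pi_1$ and a blue $\beta'$ in $\pi_2$. But $\zeta$ has a red $\xi$ or a blue $\eta$, which completes a red $\alpha$ or a blue $\beta$. Hence $\pi\to(\alpha,\beta)$.
\end{proof}

\section{Unsplittable classes}

The three lemmas of this section apply to all permutation classes, separable or not. For a non-trivial class $\C$, we define four subclasses, recording which permutations can be extended within $\C$ by a new point in a given corner:
\begin{align*}
\C_\NW&=\{\pi : 1\ominus\pi\in\C\}, & \C_\NE&=\{\pi : \pi\oplus1\in\C\},\\
\C_\SW&=\{\pi : 1\oplus\pi\in\C\}, & \C_\SE&=\{\pi : \pi\ominus1\in\C\}.
\end{align*}
Call a corner \emph{free} if the corresponding subclass is all of $\C$.

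\begin{lemma}\label{lem-glue}
Let $\C$ be a non-trivial unsplittable class. If $\alpha\in\C_\NE$ and $\beta\in\C_\SW$, then $\alpha\oplus\beta\in\C$.
\end{lemma}

\begin{proof}
Choose $\pi\in\C$ with $\pi\to(\alpha\oplus1,1\oplus\beta)$. Colour a point of $\pi$ blue if there is a copy of $\alpha$ to its south-west, and red otherwise. There is no red $\alpha\oplus1$, so there is a blue $1\oplus\beta$. The first point of this copy has $\alpha$ to its south-west and $\beta$ to its north-east, so $\alpha\oplus\beta$ is a pattern of $\pi$.
\end{proof}

\begin{lemma}\label{lem-dichotomy}
A non-trivial unsplittable class $\C\neq\uni$ is sum-closed or skew-closed.
\end{lemma}

\begin{proof}
Divide a non-empty member of $\C$ into its leftmost point, the points above that point, and the points below it. This shows that
\[
\C\subseteq\uni\odot\C_\SW\odot\C_\NW.
\]
As $\C\not\subseteq\uni$, one of $\SW$ and $\NW$ is free. Using the rightmost, highest and lowest points in the same way, we see that of any two adjacent corners, at least one is free. So either all four corners are free, or some corner is not and both of its neighbours are. In either case two opposite corners are free. If these are $\NE$ and $\SW$, then $\C$ is sum-closed by Lemma~\ref{lem-glue}. If they are $\NW$ and $\SE$, then by symmetry $\C$ is skew-closed.
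\end{proof}

In the next lemma, the \emph{least} class with a property is one that has the property and is contained in every other class that has it.

\begin{lemma}\label{lem-least}
Let $\C$ be unsplittable and let $\A$ be a class. If $\X$ is the least class with $\C\subseteq\A[\X]$, then $\X$ is unsplittable.
\end{lemma}

\begin{proof}
Suppose that $\X\subseteq\Y\odot\Z$. Colouring each box of an inflation separately, as in~\cite[Observation 7]{AJ}, gives $\C\subseteq\A[\Y]\odot\A[\Z]$. Thus $\C\subseteq\A[\Y]$ or $\C\subseteq\A[\Z]$, and so $\X\subseteq\Y$ or $\X\subseteq\Z$.
\end{proof}

These lemmas are enough to remove the factors of a representation one at a time.

\begin{theorem}[Albert and Jel\'inek]\label{thm-main}
Let $\C$ be a non-trivial proper subclass of $\Sep$. Then $\C$ is unsplittable if and only if $\C$ is representable.
\end{theorem}

\begin{proof}
Representable classes are unsplittable by Lemma~\ref{lem-up}. For the converse, let $\C$ be unsplittable. We use induction on $m(\C)$, the least size of a separable permutation not in $\C$; this number is unchanged by the symmetries. Since $\uni$ is representable, Lemma~\ref{lem-dichotomy} and symmetry allow us to assume that $\C$ is skew-closed. A shortest separable permutation outside $\C$ is a sum or a skew sum of two shorter members of $\C$, and it cannot be a skew sum. So there are $\alpha$ and $\beta$ with
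\begin{equation}\label{eq-ab}
\alpha,\beta\in\C,\qquad \alpha\oplus\beta\notin\C,\qquad |\alpha|,|\beta|<m(\C).
\end{equation}

Let $\X\subseteq\C$ be the class of all patterns of skew-indecomposable members of $\C$. Every member of $\C$ is a skew sum of such members, and $\C$ is skew-closed, so $\C=\D[\X]$. By Observation~\ref{obs-gen}(a), $\X$ is the least class with $\C\subseteq\D[\X]$. Hence $\X$ is unsplittable by Lemma~\ref{lem-least}. If $\X=\uni$, then $\C=\D$ and we are done. Otherwise, Lemma~\ref{lem-dichotomy} applied to $\X$ leaves two cases.

\medskip
\textbf{Case 1: $\X$ is sum-closed.}
By~\eqref{eq-ab}, one of $\alpha$ and $\beta$ is not in $\X$, so $m(\X)<m(\C)$. By induction $\X$ is representable, and therefore so is $\C=\D[\X]$.

\medskip
\textbf{Case 2: $\X$ is skew-closed.}
Now $\C=\D[\X]=\X$. A skew-indecomposable member of $\C$ other than $1$ is a sum $\gamma\oplus\delta$ of non-empty permutations, and then $\gamma\in\C_\NE$ and $\delta\in\C_\SW$. Therefore
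\[
\C=\X\subseteq\uni\odot\C_\NE\odot\C_\SW,
\]
so $\NE$ or $\SW$ is free. A half-turn exchanges these corners, and preserves both skew-closure and the existence of a pair satisfying~\eqref{eq-ab}. So we may assume that $\SW$ is free.

Let $\Y$ be the class of all patterns of sum-indecomposable members of $\C_\NE$. It contains $1$, because $1\oplus1\in\C$. Since $\Y\subseteq\C_\NE$ and $\C=\C_\SW$, Lemma~\ref{lem-glue} gives
\begin{equation}\label{eq-absorb}
\xi\oplus\pi\in\C\qquad\text{for all $\xi\in\Y$ and $\pi\in\C$.}
\end{equation}
Thus $\F[\Y]\subseteq\C$ by Observation~\ref{obs-gen}(b). Conversely, a member of $\C$ of size at least two is either a skew sum of two shorter members, or has the form $\xi\oplus\pi$ with $\xi$ sum-indecomposable and $\pi\in\C$ non-empty. In the second case $\xi\in\Y$. Induction on size now shows that $\C\subseteq\F[\Y]$, and so $\C=\F[\Y]$.

Next we check that $\Y$ is the least class with $\C\subseteq\F[\Y]$. Suppose that $\C\subseteq\F[\Z]$, and let $\xi\in\C_\NE$ be sum-indecomposable. Then $\xi\oplus1$ is a skew-indecomposable member of $\F[\Z]$, so by Observation~\ref{obs-gen}(b) it has the form $\zeta\oplus\pi$ with $\zeta\in\Z$ non-empty. As $\xi$ is sum-indecomposable, $\zeta$ is either $\xi$ or $\xi\oplus1$. In both cases $\xi\in\Z$. Hence $\Y\subseteq\Z$.

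By Lemma~\ref{lem-least}, $\Y$ is unsplittable. By~\eqref{eq-ab} and~\eqref{eq-absorb} we have $\alpha\notin\Y$, so $m(\Y)<m(\C)$. By induction $\Y$ is representable, and therefore so is $\C=\F[\Y]$.
\end{proof}

The companion result~\cite[Theorem 29]{AJ} follows at once if we allow one outside fact: $\Sep$ is well-quasi-ordered by pattern containment~\cite[Corollary 2.6]{AMR}, and so has no infinite strictly decreasing chain of subclasses.

\begin{corollary}
Every non-trivial proper subclass of $\Sep$ is contained in a merge of finitely many of its representable subclasses, with repetition allowed.
\end{corollary}

\begin{proof}
A counterexample that is minimal under inclusion is not representable. By Theorem~\ref{thm-main} it is contained in the merge of two proper subclasses, which are necessarily non-trivial. The statement holds for both of them, and hence for the supposed counterexample.
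\end{proof}

\section{Concluding remarks}

The paper~\cite{AJ} also determines when one representable class is contained in another, and computes the bases of these classes. Those results are of independent interest and are not reproved here. The argument above shows that the characterisation of unsplittable classes does not depend on them.

Albert and Jel\'inek ask for the unsplittable subclasses of the smallest inflation-closed class containing $2413$. Lemmas~\ref{lem-glue}--\ref{lem-least} apply there without change. Separability enters only in the proof of Theorem~\ref{thm-main}, to obtain~\eqref{eq-ab} and to decompose the members of $\C$ in Case~2. An extension of this method would have to replace those steps.

\end{document}
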